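\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1.2in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Sk}{\mathcal{S}}
\newcommand{\B}{\mathcal{B}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[The skein module of $\Sigma\times S^1$ by saddle moves]
{A short proof of the basis theorem for the Kauffman skein module
of a surface times a circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Detcherry and Wolff found a basis of the Kauffman bracket skein module of
$\Sigma\times S^1$ over $\QQ(A)$, with $2^{2g+1}+2g-1$ elements when $\Sigma$
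is closed of genus $g$. We give a short proof of their theorem. Links are
written as multicurves with circle fibers in their regions, and all multicurves
are simplified at once by a saddle relation and a maximum principle.
\end{abstract}

\maketitle

\section{Introduction}

Following Przytycki \cite{Prz} and Turaev \cite{Tur88}, one attaches to an
oriented $3$-manifold $M$ its Kauffman bracket skein module $\Sk(M)$. This is
the vector space over $K=\QQ(A)$ generated by the isotopy classes of framed
links in $M$, the empty link included, subject to the local relations
\[
L_\times=A\,L_0+A^{-1}L_\infty,\qquad L\sqcup\bigcirc=-(A^2+A^{-2})\,L .
\]
It is finite dimensional when $M$ is closed \cite{GJS,BD}, but explicit bases
are rare. Hoste and Przytycki \cite{HP} treated $S^2\times S^1$, and Carrega
\cite{Car} and Gilmer \cite{Gil} the $3$-torus. For a closed connected oriented
surface $\Sigma$ of genus $g$, Gilmer and Masbaum \cite[Theorem~1]{GM} proved
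\begin{equation}\label{eq:GM}
\dim_K\Sk(\Sigma\times S^1)\geqslant 2^{2g+1}+2g-1,
\end{equation}
and Detcherry and Wolff \cite{DW} then produced a spanning family of exactly
this size.

Their family consists of arrowed curves on $\Sigma$, where an arrow stands for
one turn around the factor $S^1$ (see Section~\ref{sec:diagrams}). Pick an
oriented simple closed curve in each non-zero class of $H_1(\Sigma,\Z/2)$. Let
$\B$ consist of these curves, each taken with no arrow and with one arrow, and
of a trivial curve with $n$ arrows for $0\leqslant n\leqslant 2g$.

\begin{theorem}[Detcherry--Wolff]\label{thm:main}
For every genus $g$, the family $\B$ is a basis of $\Sk(\Sigma\times S^1)$.
Hence this space has dimension $2^{2g+1}+2g-1$.
\end{theorem}

Most of \cite{DW} is devoted to passing from arbitrary multicurves to the
chosen curves. This takes relations on holed spheres and tori, an analysis of
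dual graphs, special pants decompositions, and a case-by-case computation with
the Lickorish generators of the mapping class group. Aranda and Ferguson
\cite{AF} extended the method to Seifert manifolds with boundary. We know of no
other proof of the theorem.

Here all these steps are replaced by a single argument. We trade the arrows for
fibers $\{*\}\times S^1$, which behave as commuting variables attached to the
regions of a multicurve. If a multicurve cannot be reduced, the Nullstellensatz
gives these variables numerical values witnessing the failure. A region of
extreme value can then be erased by saddle moves, unless all the values agree.
In that case every saddle move is available, and saddle moves lead to the
chosen curve in the homology class. The price is that we argue by contradiction,
whereas \cite{DW} gives an explicit algorithm.

Several ingredients have precedents. Relation~\eqref{eq:arrow} below comes from
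the arrow-shift relation of \cite[\S4.1]{DW}, and our saddle relation is a
rewriting of a move from \cite{DM} that is used throughout \cite{DW}. The
Nullstellensatz takes the place of the B\'ezout identities of \cite[\S3.3]{DW},
and the idea of sweeping a trivial curve across $\Sigma$ is taken from
\cite[\S4.2]{DW}. Colorings of regions go back to Turaev's shadows
\cite{Tur92}, and diagrams with polynomials in their regions are familiar from
Soergel calculus, as in \cite{Eli}. No statement of \cite{DW} is used in the
proof.

\medskip
Section~\ref{sec:diagrams} sets up the local relations,
Section~\ref{sec:reduction} reduces multicurves, and Section~\ref{sec:fibers}
bounds the number of fibers. At that point $\B$ is known to span, and
Theorem~\ref{thm:main} follows from \eqref{eq:GM}, as it does in \cite{DW}.
Section~\ref{sec:independence} is optional: it proves linear independence
directly, for a reader who prefers not to quote \eqref{eq:GM}.

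\section{Arrowed diagrams, fibers and local relations}\label{sec:diagrams}

Throughout, we write $\Sk=\Sk(\Sigma\times S^1)$ and
\[
q=A^2,\qquad \delta=q+q^{-1},\qquad \{n\}=A^n-A^{-n},\qquad
Q(u,v)=u^2+v^2-\delta uv+\{2\}^2 .
\]
For $x\neq0$, the two roots of $Q(x+x^{-1},\,\cdot\,)$ are
\begin{equation}\label{eq:roots}
qx+q^{-1}x^{-1}\qquad\text{and}\qquad q^{-1}x+qx^{-1},
\end{equation}
as one sees by computing their sum and product.

Let $S^1=\mathbb{R}/\Z$. A generic link in $\Sigma\times S^1$ projects to a
diagram on $\Sigma$, whose crossings are read in $\Sigma\times(0,1)$. Each
passage through $\Sigma\times\{0\}$ is marked by an arrow, pointing the way the
strand rises. Diagrams carry the blackboard framing, and every framed link has
such an \emph{arrowed diagram}. By Dabkowski and Mroczkowski \cite{DM}, two
diagrams give isotopic framed links exactly when they are related by the usual
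framed Reidemeister moves and the following two.
\begin{itemize}
\item[$(R_4)$] Two consecutive opposite arrows cancel.
\item[$(R_5)$] An overpass followed by an arrow may be replaced by that arrow
followed by an underpass. Here the strand is oriented by the arrow.
\end{itemize}
Before Section~\ref{sec:independence} we only use the evident fact that these
moves are isotopies.

A \emph{fiber} is a knot $\{*\}\times S^1$, framed by a nearby fiber. The
\emph{regions} of a diagram $D$ are the components of its complement in
$\Sigma$. Let $K[D]$ be the polynomial ring with one variable $z_R$ for each
region $R$. We define $fD\in\Sk$, linearly in $f\in K[D]$, by letting a factor
$z_R^n$ add $n$ fibers over $R$. A \emph{multicurve} is a possibly empty diagram
with no crossings and no arrows; trivial components are allowed. For a
multicurve $D$ we set
\[
V(D)=\{fD : f\in K[D]\}\subset\Sk .
\]

Suppose that an embedded arc meets $D$ only at its endpoints, transversally.
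The \emph{saddle move} along this arc changes $D$ into $D'$ inside a thin disk
$B$ around it, as in Figure~\ref{fig:saddle}. It preserves the class in
$H_1(\Sigma,\Z/2)$. We write $z_N,z_S,z_W,z_E$ for fibers placed just outside
$B$, at the four marked positions.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8]
\foreach \x in {0,4,8,12}{
  \draw[dotted] (\x,0) circle (1);
  \node at (\x,1.3) {\scriptsize $N$};
  \node at (\x,-1.3) {\scriptsize $S$};
  \node at (\x-1.35,0) {\scriptsize $W$};
  \node at (\x+1.35,0) {\scriptsize $E$};}
\draw[thick] (-.71,.71) to[out=-45,in=45] (-.71,-.71);
\draw[thick] (.71,.71) to[out=-135,in=135] (.71,-.71);
\draw[dashed] (-.42,0)--(.42,0);
\draw[thick] (3.29,.71) to[out=-45,in=-135] (4.71,.71);
\draw[thick] (3.29,-.71) to[out=45,in=135] (4.71,-.71);
\draw[thick] (7.29,-.71)--(8.71,.71);
\draw[thick] (7.29,.71)--(7.85,.15) (8.15,-.15)--(8.71,-.71);
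\draw[thick] (11.29,.71)--(12.71,-.71);
\draw[thick] (11.29,-.71)--(11.85,-.15) (12.15,.15)--(12.71,.71);
\node at (0,-2.1) {$D$};   \node at (4,-2.1) {$D'$};
\node at (8,-2.1) {$T_+$}; \node at (12,-2.1) {$T_-$};
\end{tikzpicture}
\caption{In $D$ the strands join NW to SW and NE to SE; in $D'$ they join NW to
NE and SW to SE. The strand from SW to NE is over in $T_+$ and under in $T_-$.}
\label{fig:saddle}
\end{figure}

\begin{lemma}\label{lem:local}
The following relations hold in $\Sk$. They are local, so they remain true when
further fibers are added away from the part of the diagram concerned.
\begin{enumerate}
\item[(a)] Let $z_l,z_r$ be fibers to the left and right of an oriented strand
of $D$, and let $XD$ be $D$ with an extra arrow along that strand. Then
\begin{align}
\{2\}\,XD&=(Az_l-A^{-1}z_r)\,D,\label{eq:arrow}\\
Q(z_l,z_r)\,D&=0.\label{eq:quadratic}
\end{align}
\item[(b)] If $D'$ is obtained from $D$ by a saddle move, then
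\begin{equation}\label{eq:saddle}
(z_W+z_E-\delta z_N)\,D=(z_N+z_S-\delta z_W)\,D'.
\end{equation}
\item[(c)] Let a component $c$ of a multicurve $D$ bound a disk region. Let $u$
be a fiber over this disk and $z$ a fiber on the other side of $c$. Then
\begin{equation}\label{eq:circle}
u^nD=C_n(z)\,(D\smallsetminus c)\qquad(n\geqslant0),
\end{equation}
where $C_n\in K[z]$ is independent of $D$ and has leading term
$-(q^{n+1}+q^{-n-1})z^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Look from the left at the annulus $J\times S^1$, where $J$ is a short piece
of the strand. The fiber $z_l$ crosses once over the strand, and $z_r$ crosses
once under it. Either smoothing makes the strand turn once around $S^1$. Writing
$X^{-1}$ for the opposite arrow, we get
\begin{equation}\label{eq:lr}
z_lD=A\,XD+A^{-1}X^{-1}D,\qquad z_rD=A^{-1}XD+A\,X^{-1}D .
\end{equation}
Solving gives \eqref{eq:arrow} and $\{2\}X^{-1}D=(Az_r-A^{-1}z_l)D$.
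Substituting both in the identity $XX^{-1}D=D$ gives \eqref{eq:quadratic}.

(b) By $(R_5)$, the diagram $T_+$ with an arrow on its NE leg equals $T_-$ with
an arrow on its SW leg, both arrows pointing northeast. By \eqref{eq:arrow} and
the Kauffman relation, this reads
\[
(Az_N-A^{-1}z_E)(AD+A^{-1}D')=(Az_W-A^{-1}z_S)(A^{-1}D+AD').
\]
Since $z_N=z_S$ on $D$ and $z_W=z_E$ on $D'$, this is \eqref{eq:saddle}.

(c) We have $C_0=-\delta$. Smoothing the two crossings of a meridian around a
single strand gives the familiar $C_1=-(q^2+q^{-2})z$. By \eqref{eq:quadratic}
we may take $C_{n+2}=\delta zC_{n+1}-(z^2+\{2\}^2)C_n$, and the leading term
follows by induction.
\end{proof}

Smoothing all crossings and then removing all arrows with \eqref{eq:arrow}, we
obtain:

\begin{corollary}\label{cor:span}
The space $\Sk$ is the sum of the subspaces $V(D)$, over all multicurves $D$.
\end{corollary}

\section{Reducing multicurves}\label{sec:reduction}

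In this section $\gamma$ is either a non-separating simple closed curve or the
empty multicurve. The heart of the paper is the next statement.

\begin{proposition}\label{prop:reduction}
If a multicurve $D$ has the same class as $\gamma$ in $H_1(\Sigma,\Z/2)$, then
$V(D)\subset V(\gamma)$.
\end{proposition}

\subsection{Obstructions}
Fix an algebraic closure $\overline K$ of $K$. A \emph{coloring} $\zeta$ of a
multicurve $D$ assigns an element of $\overline K$ to each region, so that
polynomials in $K[D]$ can be evaluated at $\zeta$.

\begin{definition}
Let $I(D)$ be the ideal of $K[D]$ given by
\[
I(D)=\{f\in K[D] : hfD\in V(\gamma)\text{ for all }h\in K[D]\}.
\]
An \emph{obstruction} on $D$ is a coloring at which every element of $I(D)$
vanishes.
\end{definition}

We have $V(D)\subset V(\gamma)$ if and only if $1\in I(D)$. By the
Nullstellensatz, this happens if and only if $D$ carries no obstruction.

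\begin{lemma}\label{lem:moves}
Let $\zeta$ be an obstruction on $D$.
\begin{enumerate}
\item[(a)] The colors $a,b$ on the two sides of a component of $D$ satisfy
$Q(a,b)=0$.
\item[(b)] If a component $c$ bounds a disk region, then forgetting the color
of this disk gives an obstruction on $D\smallsetminus c$.
\item[(c)] Consider a saddle move from $D$ to $D'$ in a disk $B$, with color $a$
at $N$ and $S$ and color $b$ at both $W$ and $E$. If $2b\neq\delta a$, then the
coloring of $D'$ that agrees with $\zeta$ outside $B$ is an obstruction.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:quadratic}, $Q(z_l,z_r)\in I(D)$.

(b) We have $K[D]=K[D\smallsetminus c][u]$, where $u$ is the variable of the
disk. For $f\in I(D\smallsetminus c)$ and $h\in K[D\smallsetminus c]$,
relation \eqref{eq:circle} gives
$u^nhfD=C_n(z)hf\,(D\smallsetminus c)\in V(\gamma)$. So $f\in I(D)$, and
$f(\zeta)=0$.

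(c) Let $\mathcal O$ be the polynomial ring with one variable for each
component of $\Sigma\smallsetminus(D\cup B)$. Then
$K[D]=\mathcal O/(z_N-z_S)$ and $K[D']=\mathcal O/(z_W-z_E)$, so $\zeta$ does
define a coloring of $D'$. Let $f\in\mathcal O$ represent an element of $I(D')$.
For every $h\in\mathcal O$, relation \eqref{eq:saddle} gives
\[
(z_W+z_E-\delta z_N)\,hfD=(z_N+z_S-\delta z_W)\,hfD'\in V(\gamma).
\]
Thus $(z_W+z_E-\delta z_N)f$ represents an element of $I(D)$. It follows that
$(2b-\delta a)f(\zeta)=0$, and so $f(\zeta)=0$.
\end{proof}

\subsection{The maximum principle}

\begin{proof}[Proof of Proposition~\ref{prop:reduction}]
Suppose that some multicurve homologous to $\gamma$ carries an obstruction.
Choose such a multicurve $D$ with as few components as possible, and let $\zeta$
be an obstruction on it. Then $D$ is not empty, as otherwise
$D=\gamma=\emptyset$.

Let $\Xi$ be the set of $x\in\overline K^\times$ such that $x+x^{-1}$ is a color
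of $\zeta$. This set is finite and non-empty, and $q$ is not a root of unity.
So there is an $x\in\Xi$ with $qx\notin\Xi$. Put
\[
a=x+x^{-1},\qquad b=q^{-1}x+qx^{-1},\qquad b'=qx+q^{-1}x^{-1}.
\]
Then $a$ is a color and $b'$ is not. By Lemma~\ref{lem:moves}(a) and
\eqref{eq:roots},
\begin{equation}\label{eq:peak}
\text{every component with color $a$ on one side has color $b$ on the other.}
\end{equation}
Since $D\neq\emptyset$, such a component exists, so $b$ is a color. Hence
$2b-\delta a=b-b'\neq0$. Thus Lemma~\ref{lem:moves}(c) applies to the saddle
move along any arc in a region of color $a$.

\smallskip
\emph{Case 1: $a\neq b$.} Let $R$ be a region of color $a$. By \eqref{eq:peak},
no component has $R$ on both sides, so the closure of $R$ is a compact connected
surface with non-empty boundary $\partial R\subset D$. Choose disjoint arcs that
cut it into a disk, and perform the saddle moves along them one after another.
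Each move leaves the colors near the remaining arcs unchanged, so
Lemma~\ref{lem:moves}(c) applies every time. Then delete the boundary of the
resulting disk, using Lemma~\ref{lem:moves}(b). We obtain an obstruction on
$D\smallsetminus\partial R$. This multicurve is homologous to $D$ and has fewer
components, a contradiction.

\smallskip
\emph{Case 2: $a=b$.} By \eqref{eq:peak} and the connectedness of $\Sigma$, all
regions have color $a$. By Lemma~\ref{lem:moves}, the constant coloring $a$
remains an obstruction after any sequence of saddle moves and deletions of
boundaries of disk regions. As $\gamma$ carries no obstruction, it suffices to
turn $D$ into $\gamma$, up to isotopy, by such moves.

Give $\Sigma$ a cell structure with one vertex, $2g$ edges and one face. If
$\gamma$ is non-empty, arrange that it crosses one edge once and misses the
others; this is possible because any two non-separating curves differ by a
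homeomorphism. Put $D$ in general position. Whenever an edge meets $D$ at least
twice, a saddle move along the segment between two consecutive intersection
points removes these two points. So we may assume that each edge meets $D$ at
most once. The edges are loops and $D$ is homologous to $\gamma$, so $D$ now
meets the same edges as $\gamma$. In the face, $D$ therefore consists of circles
and, if $\gamma\neq\emptyset$, of one arc joining the same two sides as
$\gamma$. Deleting the circles, innermost first, leaves a multicurve isotopic to
$\gamma$.
\end{proof}

\section{Elimination of fibers}\label{sec:fibers}

By Corollary~\ref{cor:span} and Proposition~\ref{prop:reduction}, $\Sk$ is the
sum of $V(\emptyset)$ and of the spaces $V(\gamma)$, where $\gamma$ runs over
the curves chosen for $\B$. Each of these multicurves has a single region, whose
variable we call $z$.

\subsection{Fibers next to a non-separating curve}

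\begin{proposition}\label{prop:nonsep}
If $\gamma$ is an oriented non-separating simple closed curve, then $V(\gamma)$
is spanned by $\gamma$ and $X\gamma$.
\end{proposition}

\begin{proof}
Here $z_l=z_r=z$. Relation \eqref{eq:quadratic} gives
$z^2\gamma=(A+A^{-1})^2\gamma$, also after adding further fibers, and
\eqref{eq:arrow} gives $z\gamma=(A+A^{-1})X\gamma$.
\end{proof}

\subsection{Fibers alone}
For $n\in\Z$, let $S_n$ be a small circle with $n$ arrows, counted
counterclockwise. We have $S_0=-\delta$. Relations \eqref{eq:arrow} and
\eqref{eq:circle} give
\begin{equation}\label{eq:S1}
S_1=\frac{AC_1-A^{-1}zC_0}{\{2\}}=-A^3z,\qquad
S_{-1}=\frac{AzC_0-A^{-1}C_1}{\{2\}}=-A^{-3}z,
\end{equation}
and \eqref{eq:lr} gives $zS_n=A^{-1}S_{n+1}+AS_{n-1}$. So $S_n$ is a polynomial
in $z$ of degree $|n|$, with leading coefficient $\pm$ a power of $A$ if
$n\neq0$. Whichever way its arrows point, the trivial curves of $\B$ thus span
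the same space as $1,z,\dots,z^{2g}$.

\begin{proposition}\label{prop:empty}
The space $V(\emptyset)$ is spanned by $1,z,\dots,z^{2g}$.
\end{proposition}

\begin{proof}
Let $D_0$ bound a small disk, and let $R$ be the region outside it. Choose $2g$
disjoint arcs that cut $R$ into a disk, and let $D_i$ be the result of the
saddle moves along the first $i$ arcs. Each $D_i$ has two regions: the small
disk with $i$ bands attached, and what remains of $R$. Call their variables $u$
and $v$ respectively. For $f\in K[u,v]$, relation \eqref{eq:saddle} reads
$(2u-\delta v)fD_{i-1}=(2v-\delta u)fD_i$. Therefore
\[
(2u-\delta v)^{2g}\,u^nD_0=(2v-\delta u)^{2g}\,u^nD_{2g}\qquad(n\geqslant0).
\]
Now $(2u-\delta v)^2=4Q(u,v)+\{2\}^2(v^2-4)$, and likewise with $u$ and $v$
exchanged. By \eqref{eq:quadratic} we get
\[
(v^2-4)^g\,u^nD_0=(u^2-4)^g\,u^nD_{2g}.
\]
The circle $D_0$ bounds a disk with variable $u$, and the circle $D_{2g}$ bounds
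a disk with variable $v$. Applying \eqref{eq:circle} to both sides, we find
\[
(z^2-4)^g\,\bigl(C_n(z)+\delta z^n\bigr)=0\quad\text{in }\Sk .
\]
The left side has degree at most $2g+n$, and the coefficient of $z^{2g+n}$ is
\[
q+q^{-1}-q^{n+1}-q^{-n-1}=-\{n\}\{n+2\}.
\]
For $n\geqslant1$ this is non-zero, so $z^{2g+n}$ is a combination of lower
powers of $z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Corollary~\ref{cor:span} and Propositions~\ref{prop:reduction},
\ref{prop:nonsep} and~\ref{prop:empty}, the family $\B$ spans $\Sk$. It has
$2(2^{2g}-1)+(2g+1)=2^{2g+1}+2g-1$ members, so it is a basis by \eqref{eq:GM}.
\end{proof}

\begin{remark}
As in \cite{DW}, it is enough to work over the ring $\Lambda$ obtained from
$\Z[A^{\pm1}]$ by inverting the $\{k\}$ for $k\geqslant1$. Indeed, we have only
divided by units of $\Lambda$. In Section~\ref{sec:reduction}, given a
counterexample $D$, replace $\overline K$ by an algebraic closure of the residue
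field of a maximal ideal containing $I(D)$. In that field $q$ is still not a
root of unity, and the proof is unchanged.
\end{remark}

\section{Linear independence}\label{sec:independence}

We now prove, without using \eqref{eq:GM}, that $\B$ is linearly independent.
We keep the strategy of \cite{GM}, which is to evaluate at roots of unity of odd
order and let the order grow. In place of the TQFT invariants we use a state
sum modeled on Turaev's shadow formula \cite{Tur92}, whose invariance can be
checked against Lemma~\ref{lem:local}.

\subsection{A state sum}
In this subsection, $p=2d+1\geqslant5$ is a prime and $A\in\C$ is a primitive
$p$-th root of unity. Set
\[
\zeta_k=q^k+q^{-k},\qquad w_k=(-1)^k(q^k-q^{-k}).
\]
Then $w_k^2=\zeta_k^2-4$, $w_0=0$, and $(\zeta_{d+1},w_{d+1})=(\zeta_d,w_d)$.
The \emph{neighbors} of a label $k\in\{1,\dots,d\}$ are $k\pm1$, where $0$ is
discarded and $d+1$ is read as $d$. A \emph{state} $\sigma$ of a multicurve $D$
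labels the regions so that the two sides of each component have neighboring
labels. For a complex polynomial $f$ in the variables $z_R$, put
\[
\langle f,D\rangle=\sum_\sigma f\bigl((\zeta_{\sigma(R)})_R\bigr)
\prod_R w_{\sigma(R)}^{\chi(R)} .
\]

\begin{lemma}\label{lem:statesum}
There is a linear form $\phi_A$ on the complex skein module of
$\Sigma\times S^1$ with parameter $A$ such that
$\phi_A(fD)=\langle f,D\rangle$.
\end{lemma}

\begin{proof}
The state sum respects \eqref{eq:quadratic} term by term, by \eqref{eq:roots}.
A disk with label $l$ inside a region with label $k$ multiplies the weight of a
state by $w_l/w_k$. So the identities
\[
w_{k+1}+w_{k-1}=-\delta w_k,\qquad
w_{k+1}\zeta_{k+1}+w_{k-1}\zeta_{k-1}=-(q^2+q^{-2})w_k\zeta_k
\]
show that it respects \eqref{eq:circle} for $n=0,1$.

Next consider \eqref{eq:saddle}. A state of $D$ with different labels at $W$ and
$E$ contributes zero to the left side, because
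$\zeta_{k+1}+\zeta_{k-1}=\delta\zeta_k$. Likewise, a state of $D'$ with
different labels at $N$ and $S$ contributes zero to the right side. The
remaining states of $D$ and $D'$ correspond bijectively. If the labels are $k$
at $N,S$ and $l$ at $W,E$, then the move multiplies the weight by $w_k/w_l$. So
we need
\[
(2\zeta_l-\delta\zeta_k)\,w_l=(2\zeta_k-\delta\zeta_l)\,w_k .
\]
By symmetry we may take $l=k+1$, and then both sides equal
$(-1)^k\{2\}w_kw_{k+1}$.

Now define $\phi_A$ on an arrowed diagram as follows: replace each arrow by
$(Az_l-A^{-1}z_r)/\{2\}$, expand the crossings by the Kauffman relation, and
take the state sum. Both Kauffman relations hold, and so $\phi_A$ is invariant
under the framed Reidemeister moves. The computations in Lemma~\ref{lem:local}
show that $(R_4)$ and $(R_5)$ translate into \eqref{eq:quadratic} and
\eqref{eq:saddle}. By \cite{DM}, $\phi_A$ is well defined on the skein module.
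Finally, a fiber equals $-A^{-3}S_1$, and the computation \eqref{eq:S1} also
holds in the state sum. Hence $\phi_A(fD)=\langle f,D\rangle$.
\end{proof}

A non-separating curve $\gamma$ has just one state, with label $d$, and
$\zeta_d=A+A^{-1}$. Thus, for any polynomial $P$,
\begin{equation}\label{eq:values}
\phi_A(\gamma)=\phi_A(X\gamma)=w_d^{2-2g}\neq0,\qquad
\phi_A(P(z))=\sum_{k=1}^d\frac{P(\zeta_k)}{(\zeta_k^2-4)^{g-1}} .
\end{equation}

\subsection{Letting the order grow}

\begin{proposition}
The family $\B$ is linearly independent over $K$.
\end{proposition}

\begin{proof}
An identity in $\Sk$ follows from finitely many Kauffman relations. It therefore
specializes to all primitive $p$-th roots of unity once the prime $p$ is large.
In particular $\gamma$ and $X\gamma$ are non-zero, by \eqref{eq:values}. The
space $\Sk$ is graded by $H_1(\Sigma\times S^1,\Z/2)$, and each of these
elements is the only member of $\B$ in its degree. The grading also separates
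the even and odd powers of $z$. It remains to show that a non-zero
$P\in K[z]$ of degree at most $2g$, even or odd, cannot vanish in $\Sk$.

Suppose that it does. Clear denominators and write $P=\sum_{i\geqslant0}A^iP_i$
with $P_i\in\QQ[z]$. Put
\[
F_i=\frac{P_i}{(z^2-4)^{g-1}},\qquad
m_p(F)=\sum_{j=1}^{d}F\Bigl(2\cos\frac{2\pi j}{p}\Bigr).
\]
The set $\{\zeta_1,\dots,\zeta_d\}$ does not depend on the primitive root $A$.
So by \eqref{eq:values}, for large $p$ the polynomial $\sum_i m_p(F_i)A^i$ has
$p-1$ roots, and hence is zero. Choose $F=F_i\neq0$. Then $F$ is even or odd,
and $m_p(F)=0$ for all large primes $p$.

If $F$ is a polynomial, its degree is at most $2$. Then $F=\lambda z$ or
$F=\lambda+\mu(z^2-2)$, and $m_p(F)$ equals $-\lambda$ or $\lambda d-\mu$
respectively. This forces $F=0$, a contradiction.

Otherwise $F$ has poles of the same order $r\geqslant1$ at $2$ and $-2$, and no
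other finite pole. For some $c\neq0$ and $0<\theta<\pi$,
\[
F(2\cos\theta)=c\,\theta^{-2r}\pm c\,(\pi-\theta)^{-2r}
+O\bigl(\theta^{2-2r}+(\pi-\theta)^{2-2r}\bigr).
\]
For $\theta=2\pi j/p$, the numbers $\theta$ and $\pi-\theta$ run over the even
and the odd multiples of $\pi/p$ in $(0,\pi)$. The error terms add up to
$O(p^{2r-1})$, so
\[
\lim_{p\to\infty}\Bigl(\frac{\pi}{p}\Bigr)^{2r}m_p(F)
=c\Bigl(\sum_{n>0\text{ even}}n^{-2r}\pm\sum_{n>0\text{ odd}}n^{-2r}\Bigr).
\]
The second series is larger than the first, so the limit is not zero. This is
again a contradiction.
\end{proof}

\end{document}
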